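\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title{Right-veering diffeomorphisms and Legendrian meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Honda--Kazez--Mati\'c characterization of tight contact structures by right-veering monodromy. When the monodromy sends an arc to the left, we drag a meridian of the binding to a Legendrian knot, and its meridian disk becomes an overtwisted disk.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented 3-manifold, and let $(S,h)$ be an open book decomposition of $M$ with page $S$ and monodromy $h$. By work of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Gi}, the open book determines a contact structure up to isotopy, and every contact structure arises in this way. (Our contact structures are positive and cooriented.) Honda, Kazez and Mati\'c \cite{HKM}, strengthening a criterion of Goodman \cite{Go}, showed that tightness is detected by the direction in which monodromies move arcs. The purpose of this note is to give a simpler proof of their theorem:

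\begin{thm}[Honda--Kazez--Mati\'c] \label{veer}
A contact structure $\xi$ on $M$ is tight if and only if every open book which supports $\xi$ has right-veering monodromy.
\end{thm}

The main task is to produce an overtwisted disk from an arc $\alpha$ which $h$ sends to the left. The difficulty is that $\alpha$ and $h(\alpha)$ may intersect many times. In \cite[Lemma~5.2]{HKM}, an induction with five cases joins $h(\alpha)$ to $\alpha$ by a monotone sequence of consecutively disjoint arcs, and convex surface theory then carries a bypass along the sequence. Ito--Kawamuro \cite{IK1} use the same lemma, with open book foliations in place of bypasses. Feller--Lewark--Orbegozo Rodriguez \cite{FLO} stabilize the open book until some arc which is sent to the left has interior disjoint from its image; a related argument had been given by Wand \cite{Wa}.

In the proof below, the intersections of $\alpha$ and $h(\alpha)$ play no role. We work in the universal cover of $S$, where one arc simply slides to the other. The intermediate arcs are only immersed in $S$, but we use them to move a knot which meets each page once, and such a knot cannot cross itself. No induction, stabilization, convex surface theory or open book foliation is needed. The only result from contact topology used in this direction is the uniqueness of the contact structure supported by an open book. The other direction is the usual brief application of Eliashberg's classification \cite{El}, essentially as in \cite{Go,HKM}.

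\section{Right-veering} \label{defns}

Throughout, $S$ is a compact, connected, oriented surface with nonempty boundary, and $h$ is a diffeomorphism of $S$ which is the identity near $\bdry S$. Properly embedded arcs are smooth, parametrized by $[0,1]$, and transverse to the boundary.

Let $\alpha$ be a properly embedded arc in $S$ from $x$ to $y$. Choose a lift $\tilde\alpha$ to the universal cover $\pi:\tilde S\to S$, running from $\tilde x$ to $\tilde y$, and let $\tilde h$ be the lift of $h$ which fixes $\tilde x$. The arc $\tilde\alpha$ separates $\tilde S$. Its {\em left side} is the side whose oriented boundary contains $\tilde\alpha$ with its given orientation.

\begin{defn}
We say that $h$ {\em sends $\alpha$ to the left} if $\tilde h(\tilde y)$ is different from $\tilde y$ and lies on the left side of $\tilde\alpha$. We call $h$ {\em right-veering} if it sends no properly embedded arc to the left.
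\end{defn}

This agrees with \cite[Definition~2.1]{HKM}, since $\tilde h(\tilde y)=\tilde y$ exactly when $h(\alpha)$ is isotopic to $\alpha$ relative to the endpoints.

\s\n
{\bf Example.} Let $A$ be an annulus, $R$ the positive Dehn twist about its core, and $\alpha$ an arc joining the two components of $\bdry A$. The universal cover of $A$ is a strip. The lift of $R^{-1}$ which fixes the edge containing $\tilde x$ translates the other edge to the left, so $R^{-1}$ sends $\alpha$ to the left. This remains true after taking a boundary connected sum, away from $\alpha$, with any pair $(S',h')$, because the strip embeds in the universal cover of $S'\natural A$.

\section{Open book decompositions} \label{books}

In this section we state the results to be quoted and recall the Thurston--Winkelnkemper contact form.

The manifold of the open book $(S,h)$ is obtained from $S\times[0,1]$ by identifying $(p,1)$ with $(h(p),0)$ and collapsing $\{p\}\times[0,1]$ to a point for each $p\in\bdry S$. The image of $\bdry S$ is the {\em binding} $K$. A contact structure is {\em supported} by the open book if it has a contact form which is positive on $K$ and whose differential is a positive area form on the interior of each page. It is {\em overtwisted} if some embedded disk is tangent to the contact planes at every point of its boundary, and {\em tight} otherwise.

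\begin{thm}[Giroux \cite{Gi}] \label{giroux}
Every contact structure on $M$ is supported by an open book. Two contact structures supported by the same open book are isotopic.
\end{thm}

The next two results are used only to find a non-right-veering open book for a given overtwisted contact structure.

\begin{thm}[Eliashberg \cite{El}] \label{eliashberg}
Each homotopy class of cooriented plane fields on $M$ contains an overtwisted contact structure, which is unique up to isotopy.
\end{thm}

\begin{thm}[Torisu \cite{To}; see also \cite{Et}] \label{sum}
If $(S_i,h_i)$ supports $(M_i,\xi_i)$ for $i=1,2$, then the boundary connected sum $(S_1\natural S_2,h_1\cup h_2)$ supports $(M_1\# M_2,\xi_1\#\xi_2)$.
\end{thm}

A {\em Liouville form} on $S$ is a 1-form $\lambda$ with $d\lambda>0$ which is positive on $\bdry S$. Its {\em Liouville vector field} $Z$ is defined by $i_Zd\lambda=\lambda$. Observe that $\lambda(Z)=0$, and that $\lambda$ is positive on the oriented boundary of a region exactly where $Z$ points out of the region.

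Given a Liouville form $\lambda$, write $dz=\lambda|_{\bdry S}$ and let $\hat S=S\cup E$, where $E=[0,\infty)\times\bdry S$ has coordinates $(s,z)$. On $E$ we set $\lambda=e^sdz$, $Z=\bdry_s$ and $h=id$. We identify $M-K$ with the mapping torus
$$(\hat S\times[0,1])/(p,1)\sim(h(p),0),$$
in such a way that $r=e^{-s/2}$ and $\theta=2\pi t$, $t\in[0,1]$, are polar coordinates around $K$. For $x\in\bdry S$, the circle $\{x\}\times S^1$ is then a meridian of the binding. It bounds the {\em meridian disk} $\{z=z(x),\ r\leq 1\}$, to which $Z$ is tangent.

Choose a smooth function $\rho:[0,1]\to[0,1]$ which is $0$ on $[0,\frac12]$ and $1$ near $t=1$. For a constant $N>0$, put
$$\lambda_t=(1-\rho(t))\,\lambda+\rho(t)\,h^*\lambda, \qquad \eta=N\,dt+\lambda_t.$$
Then $\eta$ is a 1-form on the mapping torus, and
\begin{equation} \label{constant}
\lambda_t=\lambda \mbox{ at the point } p, \mbox{ provided that } t\leq\tfrac12 \mbox{ or } p\in E.
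\end{equation}
We have $\eta\wedge d\eta=dt\wedge(N\,d\lambda_t-\lambda_t\wedge\dot\lambda_t)$, where $d\lambda_t>0$ on $\hat S$ and $\dot\lambda_t$ is supported in $S$. Hence there is an $N_0$ such that $\eta$ is a contact form for every $N\geq N_0$.

Over $E$ we have $\eta=r^{-2}(dz+Nr^2dt)$, so $\ker\eta$ extends across $K$ to a contact structure $\xi_N$ on $M$. To see that $\xi_N$ is supported by $(S,h)$, replace the factor $r^{-2}$ by a positive function $f(r)$ which has $f'<0$ for $r>0$, equals $r^{-2}$ near $r=1$, and equals $f(0)-r^2$ near $r=0$.

\section{Proof of Theorem~\ref{veer}}

The idea is as follows. A path in the page on which $\lambda$ is negative lifts to a Legendrian arc which climbs through the pages. We will find such a path from $\tilde h(\tilde y)$ to $\tilde y$ on the boundary of a large disk in $\tilde S$, and its Legendrian lift will close up to a knot in $M$. If $\alpha$ is sent to the left, the path misses $\tilde x$, and arcs from $\tilde x$ to the path give an isotopy from a meridian to this knot.

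The large disks come from Weinstein's model of a 1-handle \cite{We}. We keep the names $\lambda$ and $Z$ for the lifts of $\lambda$ and $Z$ to the universal cover.

\begin{lemma} \label{disks}
There is a Liouville form on $S$ with the following property: every compact subset $C\subset\tilde S$ has a neighborhood $\Delta$ in $\tilde S$ which is a smooth closed disk, with $Z$ pointing outward along all of $\bdry\Delta$.
\end{lemma}

\begin{proof}
Write $S$ as the union of a polygon $P$ and disjoint bands $[-1,1]^2$, each with oriented coordinates $(u,v)$ and attached to $P$ along its ends $u=\pm1$. On a neighborhood of each band set
$$\lambda=-u\,dv-2v\,du, \quad \mbox{so that} \quad d\lambda=du\wedge dv, \quad Z=-u\,\bdry_u+2v\,\bdry_v.$$
Thus $Z$ points out of $S$ along the sides $v=\pm1$, and out of $P$ along the ends $u=\pm1$. Extend this to a 1-form $\lambda'$ on $S$ which is positive on $\bdry S$ and has $d\lambda'>0$ near $\bdry S$. Since $\int_Pd\lambda'=\int_{\bdry P}\lambda'>0$, there is a positive area form $\omega$ on $P$ which equals $d\lambda'$ near $\bdry P$ and has the same integral. Then $\omega-d\lambda'=d\mu$ with $\mu$ supported in the interior of $P$, and $\lambda=\lambda'+\mu$ is a Liouville form.

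Now $\tilde S$ consists of copies of $P$, joined by bands in the pattern of a tree. Take a finite subtree so large that its polygons, together with the bands between them, form a neighborhood of $C$. This neighborhood is a disk with corners. Each of its sides either lies in $\bdry\tilde S$ or is an end of an omitted band, so $Z$ points outward along each closed side. Rounding the corners gives $\Delta$.
\end{proof}

\begin{prop} \label{main}
If $h$ sends an arc to the left, then every contact structure supported by $(S,h)$ is overtwisted.
\end{prop}

\begin{proof}
Let $\alpha$ be the arc, with $\tilde\alpha$, $\tilde x$, $\tilde y$ and $\tilde h$ as in Section~\ref{defns}. Take $\lambda$ as in Lemma~\ref{disks}. By Theorem~\ref{giroux}, it suffices to show that $\xi_N$ is overtwisted for one value $N\geq N_0$.

\s\n
{\bf Step 1: The path.} Let $\Delta$ be the disk given by Lemma~\ref{disks} for $C=\tilde\alpha\cup\tilde h(\tilde\alpha)$. Both arcs are properly embedded in $\Delta$, and $\bdry\Delta$ coincides with $\bdry\tilde S$ near their endpoints. The oriented boundary of the part of $\Delta$ to the left of $\tilde\alpha$ consists of $\tilde\alpha$, followed by an arc of $\bdry\Delta$ from $\tilde y$ to $\tilde x$. By hypothesis $\tilde h(\tilde y)$ lies on the latter arc and is not $\tilde y$. Nor is it $\tilde x$, which is fixed by $\tilde h$. Traveling backwards along $\bdry\Delta$, we obtain an arc $\gamma\subset\bdry\Delta$ such that
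\begin{equation} \label{path}
\gamma \mbox{ runs from } \tilde h(\tilde y) \mbox{ to } \tilde y, \qquad \lambda(\dot\gamma)<0, \qquad \tilde x\notin\gamma.
\end{equation}

We next lengthen $\gamma$. Let $\ell=-\int_\gamma\lambda$. A terminal segment of $\gamma$ lies in $\bdry\tilde S$; choose an interval $J$ in the interior of this segment. Working in the universal cover of $\hat S$, whose projection we also call $\pi$, replace $J$ by the graph $s=b(z)$ of a bump function $b\geq0$ supported in $J$, and add the region under the graph to $\Delta$. Then (\ref{path}) still holds, and $Z$ still points out of $\Delta$. Since $\lambda=e^{b(z)}dz$ on the graph, we may choose $b$ so that the new arc satisfies
$$N:=-\int_\gamma\lambda\ \geq\ \max(N_0,2\ell).$$
This is the value of $N$ which we use. Parametrize $\gamma$ by $t\in[0,1]$ so that $\lambda(\dot\gamma)=-N$. Then $\gamma$ reaches the bump before time $\ell/N\leq\frac12$, and so $\pi\gamma(t)\in E$ for all $t\geq\frac12$.

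\s\n
{\bf Step 2: The Legendrian knot.} Let
$$L=\{(\pi\gamma(t),t) : t\in[0,1]\}\subset M-K.$$
Near $t=0$ and $t=1$, the path $\pi\gamma$ moves along $\bdry S$ with $\dot z=-N$, starting and ending at $y$, and $h$ is the identity near $y$. Hence $L$ is a smooth knot. By (\ref{constant}), $\eta=N\,dt+\lambda$ at every point of $L$. Therefore
$$\eta(\dot L)=N+\lambda(\dot\gamma)=0 \qquad \mbox{and} \qquad \eta(Z)=\lambda(Z)=0.$$
In other words, $L$ is Legendrian, and $\xi_N$ is spanned along $L$ by $\dot L$ and $Z$.

\s\n
{\bf Step 3: The isotopy to a meridian.} There is a smooth family of properly embedded arcs $\alpha_t:[0,1]\to\Delta$, $t\in[0,1]$, with
$$\alpha_t(0)=\tilde x, \qquad \alpha_t(1)=\gamma(t), \qquad \alpha_0=\tilde h\circ\tilde\alpha, \qquad \alpha_1=\tilde\alpha.$$
Indeed, since $\gamma$ misses $\tilde x$, there is an isotopy $\phi_t$ of $\Delta$ which fixes $\tilde x$ and moves $\tilde h(\tilde y)$ along $\gamma$. The arcs $\phi_1\circ\tilde h\circ\tilde\alpha$ and $\tilde\alpha$ have the same endpoints and $\Delta$ is a disk, so an isotopy $\psi_t$ fixing $\bdry\Delta$ takes the first to the second. Set $\alpha_t=\psi_t\circ\phi_t\circ\tilde h\circ\tilde\alpha$.

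For each $\sigma\in[0,1]$, define a curve in $M-K$ and a vector field along it by
$$L_\sigma(t)=(\pi\alpha_t(\sigma),t), \qquad V_\sigma(t)=\frac{\bdry}{\bdry\sigma}\,\pi\alpha_t(\sigma).$$
Both close up in the mapping torus, because $\pi\alpha_0=h\circ\pi\alpha_1$. The curve $L_\sigma$ is embedded, since it meets each page exactly once. The field $V_\sigma$ is nowhere zero and tangent to the pages, so it is a framing of $L_\sigma$. At the two ends of this family we find the following:
\begin{enumerate}
\item $L_0$ is the meridian $\{x\}\times S^1$. Both $V_0$ and $-Z$ point into $S$ at $x$, so they are linearly homotopic as framings.
\item $L_1=L$. Both $V_1$ and $Z$ lift to vectors pointing out of $\Delta$ at $\gamma(t)$, so they are linearly homotopic as framings.
\end{enumerate}
Hence the framed knots $(L_0,-Z)$ and $(L,Z)$ are isotopic. (Corners of the intermediate knots at $t=0$ do no harm. Our framed knots are sections of the bundle over $S^1$ whose fiber consists of the nonzero tangent vectors to a page, and two smooth sections which are homotopic are smoothly homotopic.)

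Extend the isotopy to $M$. Since $-Z$ is tangent to the meridian disk bounded by $L_0$, this disk is carried to an embedded disk $D$ with $\bdry D=L$ which induces the framing $Z$. After rotating a collar of $\bdry D$ about $L$, the tangent planes of $D$ along $L$ are spanned by $\dot L$ and $Z$. By Step~2 these are the contact planes, so $D$ is an overtwisted disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{veer}]
If $\xi$ is tight, then every supporting open book is right-veering by Proposition~\ref{main}.

Conversely, suppose that $\xi$ is overtwisted. Let $\xi_-$ be the contact structure on $S^3$ supported by the negative Hopf band $(A,R^{-1})$. Connected sum with $(S^3,\xi_-)$ changes a plane field on $M$ inside a ball, by a fixed element of the group $\pi_3(S^2)$. It therefore permutes the homotopy classes of plane fields. By the existence statement in Theorem~\ref{eliashberg}, there is a contact structure $\xi'$ on $M$ such that $\xi'\#\xi_-$ is homotopic to $\xi$.

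By Theorem~\ref{giroux}, some open book $(S',h')$ supports $\xi'$. Then $(S'\natural A,h'\cup R^{-1})$ supports $\xi'\#\xi_-$ by Theorem~\ref{sum}, and it is not right-veering by the example in Section~\ref{defns}. Thus $\xi'\#\xi_-$ is overtwisted by Proposition~\ref{main}, and hence isotopic to $\xi$ by Theorem~\ref{eliashberg}. The isotopy carries this open book to one which supports $\xi$ and is not right-veering.
\end{proof}

\n
{\bf Remark.} The hypothesis of Proposition~\ref{main} enters only through (\ref{path}). A Legendrian which climbs through the pages forces $\gamma$ to run against the orientation of $\bdry\Delta$. If $\tilde h(\tilde y)$ were to the right of $\tilde\alpha$, then $\gamma$ would pass through $\tilde x$, and the arcs $\alpha_t$ would not exist.

\s\n
{\bf Remark.} The proof uses only that $\tilde\alpha$ is embedded in $\tilde S$, and not that $\alpha$ is embedded in $S$. It therefore shows directly that the monodromy of a tight contact structure with hyperbolic page sends no properly immersed geodesic arc to the left. In \cite{HKM}, the passage from embedded to immersed arcs (Theorem~2.2 there) rests on the Nielsen--Thurston classification.

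\s\n
{\bf Remark.} Sweeping arcs through the pages to detect overtwistedness is an idea found in \cite{Go} and \cite{IK1}, and the construction of Ito--Kawamuro is the closest to ours. Their disk is also centered at the initial point of $\alpha$, and they showed that a non-right-veering open book contains an overtwisted disk which meets the binding once (see \cite{IK2}). They keep the swept surface embedded, which is why they need a sequence of disjoint arcs. Here the swept surface may cross itself, since it serves only as the trace of an isotopy of framed knots.

\begin{thebibliography}{HKM}

\bibitem[El]{El} Y.\ Eliashberg, {\em Classification of overtwisted contact structures on 3-manifolds}, Invent.\ Math.\ {\bf 98} (1989), 623--637.

\bibitem[Et]{Et} J.\ Etnyre, {\em Lectures on open book decompositions and contact structures}, in: Floer homology, gauge theory, and low-dimensional topology, Clay Math.\ Proc.\ {\bf 5}, Amer.\ Math.\ Soc., 2006, 103--141.

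\bibitem[FLO]{FLO} P.\ Feller, L.\ Lewark and M.\ Orbegozo Rodriguez, {\em Monodromies of surfaces in 3-manifolds, right-veeringness, and primeness of links}, arXiv:2509.09615.

\bibitem[Gi]{Gi} E.\ Giroux, {\em G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.\ II, 405--414.

\bibitem[Go]{Go} N.\ Goodman, {\em Overtwisted open books from sobering arcs}, Algebr.\ Geom.\ Topol.\ {\bf 5} (2005), 1173--1195.

\bibitem[HKM]{HKM} K.\ Honda, W.\ Kazez and G.\ Mati\'c, {\em Right-veering diffeomorphisms of compact surfaces with boundary}, Invent.\ Math.\ {\bf 169} (2007), 427--449; arXiv:math/0510639.

\bibitem[IK1]{IK1} T.\ Ito and K.\ Kawamuro, {\em Visualizing overtwisted discs in open books}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 50} (2014), 169--180.

\bibitem[IK2]{IK2} T.\ Ito and K.\ Kawamuro, {\em Quasi-right-veering braids and nonloose links}, Algebr.\ Geom.\ Topol.\ {\bf 19} (2019); arXiv:1601.07084.

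\bibitem[TW]{TW} W.\ Thurston and H.\ Winkelnkemper, {\em On the existence of contact forms}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 52} (1975), 345--347.

\bibitem[To]{To} I.\ Torisu, {\em Convex contact structures and fibered links in 3-manifolds}, Internat.\ Math.\ Res.\ Notices (2000), 441--454.

\bibitem[Wa]{Wa} A.\ Wand, {\em Detecting tightness via open book decompositions}, Geom.\ Topol.\ Monogr.\ {\bf 19} (2015), 291--317.

\bibitem[We]{We} A.\ Weinstein, {\em Contact surgery and symplectic handlebodies}, Hokkaido Math.\ J.\ {\bf 20} (1991), 241--251.

\end{thebibliography}

\end{document}
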